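\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\ab}{ab}

\begin{document}

\title{Five sixths of the edges of a bridgeless cubic graph can be made normal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small
An edge of a properly edge-colored cubic graph is normal if its two ends see either 3 or 5 colors in total. Jin and Kang proved that a bridgeless cubic graph $G$ has a proper 5-edge-coloring with at most $\mu_3(G)$ abnormal edges, which guarantees $\frac{27}{35}|E(G)|$ normal edges. We raise this guarantee to $\frac56|E(G)|$, and to $\frac{28}{33}|E(G)|-2$ when $G$ is cyclically 4-edge-connected. We also show that the number of abnormal edges need not exceed twice the oddness of $G$, and that this bound is attained for every value of the oddness. A main step is to prove that a cyclically 4-edge-connected cubic graph of order $n\geq 14$ has resistance at most $(n+8)/11$.}
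\end{abstract}

\section{Introduction}
How many edges of a bridgeless cubic graph can be made normal by a proper 5-edge-coloring? \v{S}\'{a}mal \cite{Samal} raised this question as an approach to the Petersen coloring conjecture, which predicted that all of them can. The conjecture is now known to be false, so the best possible proportion is a constant smaller than 1. The best lower bound so far is $\frac{27}{35}$. It comes from a theorem of Jin and Kang \cite{JK}, which would give $\frac45$ under an open conjecture on 1-factors. In this paper we prove the lower bound $\frac56$, and we determine the best possible bound in terms of the oddness. Graphs are finite and, unless stated otherwise, loopless. Parallel edges are allowed.

\subsection{Petersen coloring conjecture}
Let $P$ be the Petersen graph. A \emph{Petersen coloring} of a cubic graph $G$ is a map $E(G)\to E(P)$ that sends the three edges at each vertex of $G$ onto the three edges at some vertex of $P$. Jaeger \cite{Jaeger88} conjectured that every bridgeless cubic graph has one. Counterexamples appeared in 2026, see \cite{Putman,GJMMMU}. In particular, Goedgebeur, Jooken, M\'a\v{c}ajov\'a, Mattiolo, Mazzuoccolo and Ulyanov \cite{GJMMMU} constructed counterexamples of order 52. Small graphs have been checked by computer.

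\begin{theorem}[\cite{BGHM,GJMMMU}]\label{thm_small}
Every bridgeless cubic graph of order less than 40 has a Petersen coloring.
\end{theorem}

\subsection{Normal 5-edge-coloring}
In a proper 5-edge-coloring of a cubic graph $G$, the \emph{palette} of a vertex is the set of colors on its three edges. An edge is \emph{normal} if the union of the palettes of its ends has size 3 or 5, and \emph{abnormal} if it has size 4. Let $\ab(G)$ be the minimum number of abnormal edges over all proper 5-edge-colorings of $G$.

\begin{theorem}[\cite{Jaeger85}]\label{thm_Jaeger}
A cubic graph $G$ has a Petersen coloring if and only if $\ab(G)=0$.
\end{theorem}

Mattiolo, Mazzuoccolo and Mkrtchyan \cite{MMM} showed that no coloring has exactly one abnormal edge. Hence at most $\frac{38}{39}$ of the edges can be normal in a counterexample of order 52.

\subsection{Partially normal 5-edge-coloring}
Lower bounds on the number of normal edges were obtained by \v{S}\'{a}mal \cite{Samal}, by B\'{\i}lkov\'{a} \cite{Bilkova} and, with four colors, by Pirot, Sereni and \v{S}krekovski \cite{PSS}. The strongest earlier result uses the parameter $\mu_3(G)$ of Steffen \cite{Steffen15}, the least number of edges of $G$ left uncovered by three 1-factors.

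\begin{theorem}[Jin and Kang \cite{JK}]\label{thm_JK}
If $G$ is a bridgeless cubic graph, then $\ab(G)\leq\mu_3(G)$.
\end{theorem}

Kaiser, Kr\'al' and Norine \cite{KKN} proved that $\mu_3(G)\leq\frac{8}{35}|E(G)|$, and Maz\'ak \cite{Mazak} recently lowered the constant by $\frac1{150675}$ for cyclically 4-edge-connected graphs. The preprint of \cite{JK} states the proportion $\frac45$ of normal edges, using the inequality $\mu_3(G)\leq\frac15|E(G)|$. That inequality is still a conjecture (see \cite{Mazak}), and it would be tight for the Petersen graph. Our main theorem goes beyond both proportions.

\begin{theorem}\label{thm_main}
Every bridgeless cubic graph $G$ has a proper 5-edge-coloring with at least $\frac56|E(G)|$ normal edges. If $G$ is cyclically 4-edge-connected, then it has one with at least $\frac{28}{33}|E(G)|-2$ normal edges.
\end{theorem}

For the proof we replace $\mu_3$ by two other parameters. The \emph{oddness} $\omega(G)$ is the least number of odd circuits in a 2-factor of $G$; it is always even. The \emph{resistance} $r(G)$ is the least number of edges whose deletion leaves a 3-edge-colorable graph.

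\begin{theorem}\label{thm_param}
If $G$ is a bridgeless cubic graph, then $\ab(G)\leq 2\omega(G)$ and $\ab(G)\leq\frac52r(G)$. If $r(G)\leq 8$, then $\ab(G)\leq\frac73r(G)$.
\end{theorem}

\begin{theorem}\label{thm_res}
If $G$ is a cyclically 4-edge-connected cubic graph of order $n\geq14$, then $r(G)\leq\frac{n+8}{11}$.
\end{theorem}

The bound $2\omega(G)$ can exceed $\mu_3(G)$, as it does for the Petersen graph. On the other hand, there are graphs of oddness 2 with arbitrarily large $\mu_3$ \cite{KMNS}. As a function of the oddness, our bound is best possible.

\begin{theorem}\label{thm_sharp}
For every $k\geq1$ there is a connected bridgeless cubic graph $G$ with $\omega(G)=2k$ and $\ab(G)=4k$.
\end{theorem}

We do not determine the best proportion in Theorem \ref{thm_main}; it lies between $\frac56$ and $\frac{38}{39}$. The idea of repairing a partial 3-edge-coloring along paths colored 4 and 5 is taken from \cite{JK}, but we do not use the cores on which that paper is built. We rely on two known computer results: Theorem \ref{thm_small}, and the absence of 3-critical graphs of order 14 \cite{BS}.

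\section{Definitions and lemmas}
A \emph{$k$-vertex} is a vertex of degree $k$. We take the vertices of $P$ to be the 2-subsets of $\{1,\ldots,5\}$, two of them being adjacent if they are disjoint. Consider a proper 5-edge-coloring of a cubic graph and an edge $f$ at a vertex $v$. Let $\pi(v,f)$ be the edge of $P$ that joins the pair of colors missing at $v$ to the pair of colors on the other two edges at $v$. The three edges at $v$ are mapped to the three edges at a vertex of $P$, and
\begin{equation}\label{eq_pi}
f=uv \text{ is normal if and only if } \pi(u,f)=\pi(v,f).
\end{equation}

The first lemma is a counting version of the usual reduction of small cuts \cite{Jaeger88}. Suppose that an edge cut of size 2 or 3 divides a connected bridgeless cubic graph $G$ into two sides with at least two vertices each. Complete the sides to bridgeless cubic graphs $G_1$ and $G_2$, by adding to each an edge if the cut has size 2, and a vertex if it has size 3.

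\begin{lemma}\label{lem_cut}
We have $\ab(G)\leq\ab(G_1)+\ab(G_2)$.
\end{lemma}

\begin{proof}
Take optimal colorings of $G_1$ and $G_2$. For a cut of size 3, permute the colors of $G_2$ so that the colorings agree on the cut. The two added vertices then have the same palette. By (\ref{eq_pi}), a cut edge that is normal in both $G_1$ and $G_2$ is normal in $G$.

For a cut $\{u_1u_2,v_1v_2\}$ with added edges $f_i=u_iv_i$, permute the colors so that $\pi(u_1,f_1)=\pi(u_2,f_2)$. Then $f_1$ and $f_2$ have the same color, which we give to both cut edges. The edge $u_1u_2$ is normal, and so is $v_1v_2$ if both $f_1$ and $f_2$ are. In either case no palette changes, so all other edges keep their status.
\end{proof}

The next lemma is a variant of the decomposition of a cubic graph into two linear forests \cite{AEH}.

\begin{lemma}\label{lem_redblue}
Let $J$ be a graph with all degrees 2 or 3, and let $T$ be a set of 2-vertices. Suppose that every odd circuit of $J$ contains at least two 3-vertices, and that every component which is a circuit contains an even number of vertices of $T$. Then the edges of $J$ can be colored red and blue so that no odd circuit is monochromatic, and the vertices seeing both colors are precisely the 3-vertices and the vertices of $T$.
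\end{lemma}

\begin{proof}
Decompose each component that is not a circuit into open trails, so that each 3-vertex is an end of exactly one trail and no 2-vertex is an end. Color along these trails and along the circuit components, changing the color whenever a 3-vertex or a vertex of $T$ is passed. This satisfies the condition on the vertices. Among the colorings satisfying that condition, take one with the fewest monochromatic odd circuits.

Suppose that $C$ is an odd circuit which is, say, red. Its 3-vertices divide it into at least two arcs, and recoloring one arc blue preserves the condition on the vertices. Let $u$ be a 3-vertex of $C$. The blue component at $u$ is a path from $u$ to some vertex $v$. If one of the two arcs at $u$ does not end at $v$, recolor it; no blue circuit arises. Otherwise these two arcs form $C$, so their lengths have different parities, and we recolor the one that closes an even blue circuit. Both cases contradict the choice of the coloring.
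\end{proof}

For a matching $B$ of a cubic graph $G$, let $u(B)$ be the number of vertices not covered by $B$. These are the 3-vertices of $G-B$. Let $o(B)$ be the number of components of $G-B$ that are odd circuits. An odd circuit of $G-B$ is \emph{bad} if it contains at most one 3-vertex of $G-B$. The following proof uses path rotations as in Thomason's lollipop argument \cite{Thomason}.

\begin{lemma}\label{lem_rotate}
If some bad circuit of $G-B$ contains a 3-vertex, then $G$ has a matching $B'$ with $u(B')=u(B)$ and $o(B')\leq o(B)$ such that $G-B'$ has fewer bad circuits than $G-B$.
\end{lemma}

\begin{proof}
Let $D$ be such a circuit. Leave $D$ at its 3-vertex and follow $G-B$ to the next 3-vertex $z$. Let $U$ consist of $V(D)$ and the inner vertices of this path. Exactly one edge of $G-B$ leaves $U$, and it is the only edge of $G$ between $z$ and $U$. Call a path of $G$ \emph{full} if it starts at $z$ and has vertex set $U\cup\{z\}$. Clearly a full path exists.

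Let $R$ be a full path, let $f\notin E(R)$ be an edge at its last vertex, and let $q$ be the other end of $f$. In $G-B$, replace the edges meeting $U$ by $E(R)\cup\{f\}$. The result is $G-B'$ for a matching $B'$, and $q$ takes the place of the 3-vertex of $D$. The circuits avoiding $U$ are unchanged and lose no 3-vertex. If $q\notin U$, then every circuit meeting $U$ contains both $z$ and $q$. If $q\in U$, then the only circuit meeting $U$ is the one in $R+f$. So $B'$ is as required unless $q\in U$ and this circuit is odd. Assume that this exception occurs for all $R$ and $f$.

Fix a full path $R=v_0\ldots v_k$, and let $N=\{v_kv_{k-1},v_{k-2}v_{k-3},\ldots\}$. This matching covers $U$. For each of the two edges $v_kv_j$ outside $R$, the number $k-j$ is even, so $v_jv_{j+1}\notin N$. Thus the rotation $R+v_kv_j-v_jv_{j+1}$ is a full path that ends at $v_{j+1}$ and defines the same matching $N$. Hence we can repeatedly move the last vertex two steps in either direction along $G-N$, and we never leave $U$. It follows that the component $C$ of $G-N$ containing $v_k$ is a circuit within $U$. It is odd, since $E(C)\cap E(R)$ is a perfect matching of $C-v_k$. So every vertex of $C$ can be made the last vertex by rotations.

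Let $x$ be the first vertex of $C$ on $R$. Then $x\neq v_k$. Every rotation takes place at a vertex of $C$, and therefore keeps the initial segment from $z$ to $x$. So $x$ never becomes the last vertex, a contradiction.
\end{proof}

In the rest of this section, graphs are simple and have maximum degree at most 3, and \emph{colorable} means 3-edge-colorable. Let $\rho(H)$ be the least number of \emph{vertices} whose deletion makes $H$ colorable. Steffen \cite{Steffen98} proved that $\rho(G)=r(G)$ for cubic graphs $G$. Clearly $\rho$ is additive over components and does not change when a bridge is deleted.

We call $H$ \emph{minimal} if $\rho(H')<\rho(H)$ for every proper subgraph $H'$. The minimal graphs with $\rho=1$ are known as \emph{3-critical} graphs. Let $P^*$ be the Petersen graph with one vertex deleted. We use the following facts.
\begin{enumerate}[(F1)]
\item A 3-critical graph is 2-connected and, by Vizing's adjacency lemma, each of its vertices has at least two neighbors of degree 3. The graph $P^*$ is 3-critical. See \cite{FW}.
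\item Let $H$ be a connected graph with minimum degree 2 and maximum degree 3, whose 2-vertices are independent and whose 3-vertices induce a 2-regular graph. Then $H$ is colorable unless $H=P^*$ \cite{CC}.
\item There is no 3-critical graph of order 14 \cite{BS}.
\end{enumerate}

\begin{lemma}\label{lem_minimal}
Every edge of a minimal graph $H$ lies in a 3-critical subgraph. Hence $H$ is bridgeless, and each of its vertices has at least two neighbors of degree 3.
\end{lemma}

\begin{proof}
For an edge $f$, take a set $S$ of $\rho(H)-1$ vertices such that $H-f-S$ is colorable. Then $H-S$ has a 3-critical subgraph, which must contain $f$. Since $H$ has no isolated vertex, the rest follows from (F1).
\end{proof}

Let $n_i(H)$ be the number of $i$-vertices of $H$, and let $d(H)=3|V(H)|-2|E(H)|$. We call $H$ \emph{admissible} if
\begin{enumerate}[(i)]
\item $d(H')\geq4$ for every proper subgraph $H'$ with at least two vertices, and
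\item either $d(H)\geq4$, or $d(H)=3$ and $|V(H)|\geq13$.
\end{enumerate}
A subgraph with at least two vertices of an admissible graph is admissible. In particular, an admissible graph contains neither a triangle nor $K_{2,3}$.

\begin{lemma}\label{lem_critical}
If $K$ is admissible and 3-critical, then $n_3(K)-n_2(K)\geq7$. If moreover $d(K)\geq4$, then $n_3(K)\geq12$.
\end{lemma}

\begin{proof}
Here $n_2=d(K)$, and $n_3$ is even. If $n_2=3$, then $n_3\geq10$ by (ii). Let $n_2\geq4$. By (F1) we have $n_3\geq2n_2$, and (F2) excludes equality because $n_2(P^*)=3$. So $n_3\geq2n_2+2$. Both assertions follow unless $(n_3,n_2)=(10,4)$, which is excluded by (F3).
\end{proof}

Let $W$ be obtained from $P$ by deleting two adjacent vertices $u$ and $v$. Its \emph{terminals} are the two former neighbors of $u$. Let $a$ and $b$ be distinct vertices of degree at most 2 in a graph $L$. To \emph{attach $W$ at $a$ and $b$} is to join $a$ to one terminal and $b$ to the other, as in the Haj\'os construction of critical graphs. Since $P^*=P-v$ is 3-critical, the two joining edges receive equal colors in every 3-edge-coloring. Once an edge of $W$ is deleted, any two colors on the joining edges extend to the rest of $W$.

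\begin{lemma}\label{lem_attach}
Let $L$ be admissible with $d(L)\geq4$. Let $L'$ be obtained by attaching $W$ to $L$ and possibly subdividing one joining edge. Then $L'$ is admissible and $d(L')\geq4$.
\end{lemma}

\begin{proof}
The graph $L'-V(L)$ is a proper subgraph of $P^*$. So in it, as in $L$, every subgraph with at least two vertices has $d\geq4$. A subgraph of $L'$ meeting both parts has $d\geq3+3-2$ if it uses at most one edge between them, and $d\geq4+4-4$ if it uses two.
\end{proof}

\section{Proof of Theorem \ref{thm_param}}
All three bounds follow from one statement about matchings.

\begin{claim}\label{cl_matching}
For every matching $B$ of a cubic graph $G$,
\[
\ab(G)\leq 2u(B)+3o(B)+\lfloor o(B)/2\rfloor .
\]
If $o(B)\leq2$, then the last term can be omitted.
\end{claim}

\begin{proof}
We may replace $B$ by any matching for which neither $u+o$ nor $o$ is larger. Among these, choose $B$ with $o=o(B)$ minimum and, subject to this, with the fewest bad circuits. Let $J$ be the union of the components of $G-B$ that contain a 3-vertex. By Lemma \ref{lem_rotate}, every odd circuit of $J$ contains at least two 3-vertices. The other components of $G-B$ are odd circuits $C_1,\ldots,C_o$ and some even circuits.

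Color $B$ with 3, and color the even circuit components alternately with 1 and 2. The edges of colors 1 and 3 form disjoint paths and circuits. The ends of these paths are the vertices of $C_1,\ldots,C_o$ and the 2-vertices of $J$. As $C_i$ is odd, one of the paths, say $Q_i$, has exactly one end $x_i$ on $C_i$. Let $t_i$ be its other end. If $t_i$ were on some $C_j$, then interchanging 1 and 3 on $Q_i$ would give a matching $B'$ of color 3 with $u(B')=u(B)+2$ and $o(B')=o-2$, contrary to the choice of $B$. So $Q_1,\ldots,Q_o$ are disjoint and end in $J$.

Suppose that $o=2$ and that some even circuit component meets both $Q_1$ and $Q_2$. Let $D$ be the first such circuit along $Q_1$ from $x_1$. We add $D$ to $J$, and we stop each $Q_i$ at its first vertex on $D$, which becomes the new $t_i$. Thus, whenever $o\leq2$, no component of $G-B$ outside $J$ meets two of the paths $Q_i$.

Apply Lemma \ref{lem_redblue} to $J$ with $T=\{t_1,\ldots,t_o\}$. Color the red edges properly with 1 and 2, and the blue edges properly with 4 and 5. For each $i$, choose an edge $x_iy_i$ of $C_i$. Recolor the path $Q_i+x_iy_i$ alternately with 4 and 5, starting at $t_i$ with the one that is missing there. Color the path $C_i-x_iy_i$ alternately with 2 and 1, starting at $x_i$ with 2. This is a proper 5-edge-coloring of $G$, with the following palettes:
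\begin{itemize}
\item $\{2,4,5\}$ at the vertices of $Q_i-t_i$;
\item $\{1,4,5\}$ or $\{2,4,5\}$ at $t_i$;
\item $\{1,3,4\}$ or $\{1,3,5\}$ at $y_i$;
\item a subset of $\{1,2,4,5\}$ at the vertices not covered by $B$;
\item $\{1,2,3\}$ or $\{3,4,5\}$ at all other vertices.
\end{itemize}

Call an edge $f$ \emph{standard at} its end $v$ if $\{1,2\}$ or $\{4,5\}$ is an end of $\pi(v,f)$. In that case $\pi(v,f)$ is determined by the color of $f$. So by (\ref{eq_pi}), an edge that is standard at both ends is normal. All three edges are standard at a vertex with palette $\{1,2,3\}$ or $\{3,4,5\}$. One edge is standard at each vertex not covered by $B$, and the edge of color 1 or 2 is standard at each vertex of $Q_i$. Moreover, the palettes show that the edges of $Q_i+x_iy_i$ are normal, with the possible exception of the edge at $t_i$. Hence each abnormal edge is among the following:
\begin{itemize}
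\item two edges at each vertex not covered by $B$;
\item for each $i$, the two edges at $y_i$ other than $x_iy_i$, and the blue edge of $J$ at $t_i$;
\item for each $i$ such that $t_i$ has palette $\{1,4,5\}$, the edge of $Q_i$ at $t_i$.
\end{itemize}
By interchanging 1 and 2 throughout $J$ if necessary, we leave at most $\lfloor o/2\rfloor$ edges of the last kind. If $o\leq2$, then for each edge of the last kind we instead interchange 1 and 2 on the components of $G-B$ outside $J$ that meet its path $Q_i$. This makes that edge normal, and the rest of the count is unchanged.
\end{proof}

Take a 2-factor $F$ with $\omega(G)$ odd circuits, and let $B$ be a maximum matching of $F$. Then $u(B)=\omega(G)$. A circuit component of $G-B$ alternates between edges in $F$ and edges not in $F$, so $o(B)=0$. Claim \ref{cl_matching} gives $\ab(G)\leq2\omega(G)$.

Next, take a set $R$ of $r=r(G)$ edges and a 3-edge-coloring of $G-R$. By the minimality of $R$, all three colors appear at the ends of each edge of $R$, and so at most one color appears at both ends. We may assume that color 3 appears at both ends of exactly $t\leq r/3$ edges of $R$. Let $B$ be the set of edges of color 3.

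An odd circuit component of $G-B$ contains an edge of $R$, which must be one of these $t$ edges. So $o(B)\leq t$. A vertex not covered by $B$ is an end of one of the other $r-t$ edges of $R$, and each of them has only one such end. So $u(B)\leq r-t$. Claim \ref{cl_matching} gives $\ab(G)\leq2r+\frac32t\leq\frac52r$. If $r\leq8$, then $t\leq2$ and $\ab(G)\leq2r+t\leq\frac73r$. \qed

\section{Proof of Theorem \ref{thm_res}}
For a minimal graph $H$ with $c(H)$ components, define
\[
\Psi(H)=n_3(H)-n_2(H)+4c(H).
\]
We will prove that
\begin{equation}\label{eq_potential}
11\rho(H)\leq\Psi(H)\quad\text{for every minimal admissible graph }H.
\end{equation}
This implies the theorem. Indeed, every edge cut of $G$ with at least two vertices on each side has at least four edges. So $G$ is simple, and $G-v$ is admissible for any vertex $v$. Let $H$ be a minimal subgraph of $G-v$ with $\rho(H)=\rho(G-v)$. Each component $A$ of $H$ satisfies $\Psi(A)=|V(A)|-2d(A)+4\leq|V(A)|-2$. Hence $11\rho(G-v)\leq n-3$, and $r(G)=\rho(G)\leq1+\frac{n-3}{11}$.

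Let $H$ be a counterexample to (\ref{eq_potential}) with the fewest vertices. It is connected, and $\rho(H)\geq2$ by Lemma \ref{lem_critical}. Suppress the 2-vertices of $H$ to obtain a cubic graph $\bar H$, and call the edges that carried a 2-vertex \emph{marked}. By Lemma \ref{lem_minimal} and the absence of triangles in $H$, the graph $\bar H$ is simple and bridgeless, each marked edge carried exactly one 2-vertex, and the marked edges form a matching.

The two ends of a marked edge are \emph{marked} vertices, and each is the \emph{mate} of the other. The remaining vertices of $\bar H$ are \emph{plain}. Two vertices are \emph{linked} if an unmarked edge joins them. For $X\subseteq V(\bar H)$, let $e(X)$ be the number of edges of $\bar H$ leaving $X$, and let $H[X]$ be the subgraph of $H$ corresponding to $\bar H[X]$. The \emph{weight} $w(X)$ is the number of plain vertices in $X$ plus the number of marked edges inside $X$. Note that $d(H[X])$ equals $e(X)$ plus the number of marked edges inside $X$.

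\begin{claim}\label{cl_weight}
If $H[X]$ is not colorable, then $w(X)\geq7$.
\end{claim}

\begin{proof}
Let $K$ be a 3-critical subgraph of $H[X]$, and let $j$ be the number of 2-vertices of $H$ in $K$. Exactly $2j$ of the 3-vertices of $K$ are marked. So $w(X)\geq(n_3(K)-2j)+j\geq n_3(K)-n_2(K)\geq7$ by Lemma \ref{lem_critical}.
\end{proof}

\begin{claim}\label{cl_triangle}
No marked vertex is linked to both ends of a marked edge.
\end{claim}

\begin{proof}
Otherwise $H$ has a circuit $uxpx^*$, where $u$ is a 2-vertex and $p$ has a neighbor $u'$ of degree 2. Let $K$ be a 3-critical subgraph containing $u$. By (F1), it contains these five vertices and all edges at them. Delete from $K$ the four edges of the circuit and the edge $pu'$, and color the rest.

Let $\alpha,\alpha^*,\beta$ be the colors of the remaining edges at $x,x^*,u'$. If all three are equal, then some Kempe chain contains exactly one of these edges, and we swap its colors. So, by symmetry, we may assume that $\alpha\neq\beta$. Color $pu'$ with $\alpha$, and color both $ux$ and $px^*$ with a color different from $\alpha$ and $\alpha^*$. A color is then available for each of $xp$ and $ux^*$. Thus $K$ is colorable, a contradiction.
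\end{proof}

A \emph{gap} is a set $X=V(\bar H)\setminus V(A)$, where $A$ is a minimal subgraph of $H$ with $\rho(A)=\rho(H)-1$. Every subgraph with $\rho\geq\rho(H)-1$ contains such an $A$. In particular, every vertex of $\bar H$ lies in a gap. Each gap $X$ has the following property.
\begin{itemize}
\item[($*$)] Let a marked vertex $z$ be linked to $p$. If $p\in X$, or if $p$ has a neighbor in $\bar H$ that lies in $X\setminus\{z\}$, then $z,p\in X$.
\end{itemize}
This follows from Lemma \ref{lem_minimal} applied to $A$. If $p$ were in $A$, then it would be a 2-vertex of $A$ adjacent to $z$, and $z$ would have at most one neighbor of degree 3 in $A$. So $p\in X$. For the same reason $z$ cannot be in $A$.

Call a gap $X$ \emph{large} if $w(X)\geq3$, or if $w(X)=2$ and $e(X)\geq5$.

\begin{claim}\label{cl_large}
If a marked vertex $z$ is linked to $p$, then some large gap contains $z$ and $p$.
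\end{claim}

\begin{proof}
Consider the spanning subgraph of $\bar H$ formed by
\begin{itemize}
\item the unmarked edges with two marked ends,
\item the edges from a marked vertex to a plain vertex that has at least two marked neighbors, and
\item the marked edges each of whose ends is linked to a marked vertex.
\end{itemize}
Let $D$ be the vertex set of its component containing $z$. By ($*$), a gap containing a marked vertex of $D$ contains all of $D$. We distinguish two cases.

Case 1: some marked vertex $z'\in D$ is linked to a vertex $p'\notin D$. If $p\notin D$, we choose $z'=z$ and $p'=p$. By the definition of $D$, the vertex $p'$ and its other two neighbors $s_1,s_2$ are plain. By ($*$), a gap containing $s_i$ contains $D\cup\{p',s_i\}$, and hence $z$ and $p$. If $w(D)\geq1$, then one of these two sets has weight at least 3, and we are done.

Let $w(D)=0$. Then $D$ is a path of marked vertices whose mates lie outside $D$. Exactly one unmarked edge $f\neq z'p'$ leaves $D$. It ends at a plain vertex other than $p'$, and we may assume that this vertex is not $s_1$. Let $X$ be a gap containing $s_1$. We may assume that $w(X)=2$, so that $X$ contains no marked edge and no plain vertex besides $p'$ and $s_1$. Then $f$, $p's_2$ and the marked edge at $z'$ leave $X$. Each of the two edges at $s_1$ other than $s_1p'$ either leaves $X$, or ends at a marked vertex of $X\setminus D$, whose marked edge leaves $X$. Hence $e(X)\geq5$.

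Case 2: every vertex linked to a marked vertex of $D$ lies in $D$. Then $p\in D$, and it suffices to find a gap of weight at least 3 containing $D$. We may assume that $w(D)\leq2$.

Subcase 2.1: some marked vertex $x\in D$ is linked to a marked vertex and has its mate $x^*$ outside $D$. Then the two vertices $q_1,q_2$ linked to $x^*$ are plain. By ($*$), a gap containing $x^*$ contains $x$, and hence $D$. If some $q_i$ has a plain neighbor $s$, then a gap containing $s$ also contains $q_i$ and $x^*$. Otherwise, a gap containing $x^*$ also contains $q_1$ and $q_2$. In both cases the gap contains two plain vertices and the marked edge $xx^*$.

Subcase 2.2: Subcase 2.1 does not apply, and some marked vertex of $D$ is linked to two plain vertices $q_1,q_2$. Then $D$ contains $q_1$ and $q_2$, but no other plain vertex and no marked edge. Since Subcase 2.1 does not apply, every marked vertex of $D$ is linked to $q_1$ and $q_2$. The vertex $q_1$ has at least two marked neighbors, and all its marked neighbors lie in $D$. As $H$ contains neither $K_{2,3}$ nor a triangle, the third neighbor $s$ of $q_1$ is plain and different from $q_2$. A gap containing $s$ contains $D$ and has weight at least 3.

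Subcase 2.3: neither of the previous subcases applies. Then every marked vertex of $D$ is linked to a marked vertex and has its mate in $D$. Since $w(D)\leq2$, the set $D$ consists of the ends of two marked edges, and no edge leaves it. So $D=V(\bar H)$, contrary to Claim \ref{cl_weight}.
\end{proof}

\begin{claim}\label{cl_count}
Let $X=V(\bar H)\setminus V(A)$ be a large gap, let $A_1,\ldots,A_k$ be the components of $A$, and let $U_i=V(A_i)\cap V(\bar H)$. Then $w(X)\leq6$, and $e(U_i)\leq3$ for all $i$. If $e(U_i)=3$ for some $i$, then $w(X)\leq4$.
\end{claim}

\begin{proof}
We have $k\geq1$ since $\rho(H)\geq2$. By the choice of $H$, the numbers $\sigma_i=\Psi(A_i)-11\rho(A_i)$ are nonnegative. Let $e_i$ be the number of vertices of $U_i$ that have degree 2 in $A$, and let $\ell$ be the number of edges of $\bar H-X$ not used by $A$. Then $e_i\geq e(U_i)\geq2$ and $\sum_ie_i=e(X)+2\ell$.

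In passing from $H$ to $A$, we lose $|X|+\sum_ie_i$ vertices of degree 3 and gain $\sum_ie_i$ vertices of degree 2. We lose the 2-vertices on the $|X|-w(X)$ marked edges meeting $X$, and at most $\ell$ further 2-vertices. Hence
\[
\Psi(H)-\Psi(A)\geq w(X)-\ell+4+\sum_i(2e_i-4).
\]
Since $\Psi(H)\leq11\rho(H)-1=11\rho(A)+10$, we obtain
\begin{equation}\label{eq_drop}
w(X)-\ell+\sum_i(2e_i-4+\sigma_i)\leq6 .
\end{equation}
If $k=1$, then $e(U_1)=e(X)$, and (\ref{eq_drop}) gives $w(X)+2e(X)\leq10$. The claim follows because $X$ is large.

Let $k\geq2$. We first show that $e_i=2$ implies $\sigma_i\geq3$. In this case $A_i$ is an induced subgraph, joined to the rest of $H$ by two edges with distinct ends $a,b$ in $A_i$. Consider all ways to delete $\rho(A_i)$ vertices of $A_i$ and to color the remainder together with two dangling edges at $a$ and $b$. (A dangling edge at a deleted vertex may take any color.) If the dangling edges could receive equal colors and could also receive different colors, then deleting the two edges would not lower $\rho(H)$. So only one of the two possibilities occurs.

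Attach $W$ to $A_i$ at $a$ and $b$, and subdivide one joining edge if the colors are always equal. The new part allows exactly the possibility that does not occur. Hence the resulting graph $A'$ has $\rho(A')>\rho(A_i)$, and deleting a terminal of $W$ shows that $\rho(A')=\rho(A_i)+1$. The graph $A'$ is minimal: deleting an edge of $A_i$ lowers $\rho(A_i)$, and after deleting any other edge the new part allows both possibilities. It is admissible by Lemma \ref{lem_attach}. It has fewer vertices than $H$, since another component of $A$ has at least 12 vertices by Lemma \ref{lem_critical}. Therefore
\[
11\rho(A_i)+11\leq\Psi(A')\leq\Psi(A_i)+8,
\]
and $\sigma_i\geq3$.

Now double (\ref{eq_drop}) and substitute $2\ell=\sum_ie_i-e(X)$ to get
\[
2w(X)+e(X)+\sum_i(3e_i-8+2\sigma_i)\leq12 .
\]
Since $X$ is large and $e(X)\geq2$, we have $2w(X)+e(X)\geq8$. Each term of the sum is at least 1, and it is at least 4 if $e_i\neq3$. As $k\geq2$, it follows that every $e_i$ equals 3 and that $w(X)\leq4$.
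\end{proof}

Let $Z\subseteq V(\bar H)$ be inclusion-minimal such that $e(Z)\leq3$ and $H[Z]$ is not colorable; possibly $Z=V(\bar H)$. Since $H$ is admissible, $Z$ contains a marked edge. By the minimality of $Z$, every vertex of $Z$ has at least two neighbors in $Z$. So some marked vertex $z\in Z$ is linked to a vertex $p\in Z$. By Claim \ref{cl_large} there is a large gap $X$ containing $z$ and $p$. Choose it so that $Y=X\cap Z$ is as large as possible.

\begin{claim}\label{cl_Y}
We have $e(Y)\leq3$ and $2\leq w(Y)\leq6$. If $e(Y)=3$, then $w(Y)\leq4$.
\end{claim}

\begin{proof}
We use the notation of Claim \ref{cl_count}. Since $w(X)\leq6<w(Z)$, some set $U=U_i$ meets $Z$. As $e(U)\leq3$, $H[U]$ is not colorable and $z\notin U$, the choice of $Z$ gives $U\not\subseteq Z$. The graph $A_i$ is connected and bridgeless, so it uses at least two of the at most three edges leaving $Z$. Hence no other $U_j$ meets $Z$, that is, $Y=Z\setminus U$. Moreover,
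\begin{equation}\label{eq_one}
\text{at most one edge joins $Y$ to a vertex outside $Z$.}
\end{equation}
So at most one edge goes from $Y$ to the complement of $Z\cup U$. If there is one, then another edge goes from $U$ to that complement, because $\bar H$ is bridgeless. Thus $e(Y)\leq e(U)$, and the upper bounds follow from Claim \ref{cl_count}.

Since $|Y|\geq2$, we have $d(H[Y])\geq4$, so $Y$ contains a marked edge $xx^*$. Suppose that $w(Y)=1$. Then each of the four unmarked edges at $x$ and $x^*$ either leaves $Y$, or ends at a marked vertex of $Y$ whose marked edge leaves $Y$. These marked vertices are distinct by Claim \ref{cl_triangle}. So $e(Y)\geq4$, a contradiction.
\end{proof}

Let $L$ be the subgraph of $H$ induced by $Y$ and the 2-vertices adjacent to $Y$. Let $f_1,\ldots,f_{e(Y)}$ be the edges of $H$ leaving $L$, regarded as dangling edges of $L$, and let $v_i\in V(\bar H)$ be the outer end of $f_i$. By Claims \ref{cl_weight} and \ref{cl_Y}, $H[Y]$ is colorable, and hence so is $L$ together with its dangling edges.

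\begin{claim}\label{cl_extend}
There is an index $i$ with $v_i\in Z$ such that every assignment of colors to the dangling edges other than $f_i$ extends to a 3-edge-coloring of $L$.
\end{claim}

\begin{proof}
If $e(Y)=2$, this is immediate from (\ref{eq_one}). Let $e(Y)=3$. We first find a coloring in which two dangling edges have the same color. If some dangling edge is incident with a 2-vertex of $H$, then its color can be changed on its own, and such a coloring exists.

Otherwise $L=H[Y]$, and every marked vertex of $Y$ has its mate in $Y$. Since $|Y|$ is odd and $w(Y)\leq4$, we have $|Y|\leq7$, with equality only if $Y$ has exactly one plain vertex. As $\bar H$ is connected and $|Y|\geq2$, the three dangling edges do not share one end in $Y$. So we may assume that $f_1$ and $f_2$ have distinct ends in $Y$. Attach $W$ to $L$ at these ends. The resulting graph $L'$ has $|Y|+5$ vertices of degree 3.

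Suppose that $L'$ contains a 3-critical graph $K$. By Lemmas \ref{lem_critical} and \ref{lem_attach}, $n_3(K)\geq12$. So $|Y|=7$, and $K$ contains every edge at a 3-vertex of $L'$. The end $q$ of $f_3$ in $Y$ has degree 2 in $L'$. If $q$ is marked, then the 2-vertex on its marked edge violates (F1) in $K$. If $q$ is plain, then a neighbor of $q$ in $Y$ is marked and violates (F1) in $K$. Hence $L'$ is colorable, which gives a coloring of $L$ in which $f_1$ and $f_2$ have the same color.

Thus we have a coloring in which all three dangling edges have colors in $\{1,2\}$, say. Some $(1,2)$-Kempe chain contains exactly one of them, say $f_j$, and swapping its colors changes $f_j$ and no other dangling edge. So for each of the two indices $i\neq j$, the two dangling edges other than $f_i$ can receive equal colors and can receive different colors. By (\ref{eq_one}), one of these two indices has $v_i\in Z$.
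\end{proof}

Let $v=v_i$ be given by Claim \ref{cl_extend}. That claim shows that $\rho(H)\leq1+\rho(H-V(L)-v)$. Hence some gap $X'$ contains $Y\cup\{v\}$. Since $v\notin X$, property ($*$) shows that $v$ is plain or is joined to $Y$ by a marked edge. So $w(X')\geq w(Y)+1\geq3$. Thus $X'$ is a large gap that contains $z$ and $p$ and meets $Z$ in more than $|Y|$ vertices. This contradicts the choice of $X$, and proves (\ref{eq_potential}). \qed

\section{Proof of Theorem \ref{thm_main}}
Let $G$ have order $n$, so that $|E(G)|=\frac32n$. For the first assertion it suffices to show that $\ab(G)\leq\frac{n-2}4$ when $G$ is connected. We use induction on $n$. The graphs $G_1$ and $G_2$ of Lemma \ref{lem_cut} are smaller than $G$ and have at most $n+2$ vertices in total. So we may assume that $G$ is cyclically 4-edge-connected. By Theorems \ref{thm_small} and \ref{thm_Jaeger}, we may also assume that $n\geq40$.

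Let $r=r(G)$. Theorem \ref{thm_res} gives $n-2\geq11r-10$. If $r\geq10$, then Theorem \ref{thm_param} yields $4\ab(G)\leq10r\leq n-2$. For smaller $r$, the same theorem and the integrality of $\ab(G)$ give the following bounds.
\[
\begin{array}{l|cccccc}
r & \leq4 & 5 & 6 & 7 & 8 & 9\\ \hline
\text{upper bound on }4\ab(G) & 36 & 44 & 56 & 64 & 72 & 88\\
\text{lower bound on }n-2 & 38 & 45 & 56 & 67 & 78 & 89
\end{array}
\]
This proves the first assertion. For the second we may again assume that $n\geq40$, and then
\[
\ab(G)\leq\frac52\cdot\frac{n+8}{11}=\frac5{33}|E(G)|+\frac{20}{11}.
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{thm_sharp}}
Let $K$ be a bridgeless cubic graph of order 52 without a Petersen coloring, as constructed in \cite[Section 3]{GJMMMU}. We need the following description of it. Give $W=P-u-v$ its four dangling edges, which form two pairs, one formerly at $u$ and one formerly at $v$. Start with a claw whose leaves $x_1,x_2,x_3$ each carry a loop. Then $K$ arises by inserting six copies of $W$, two for each pair of loops. To insert a copy, we cut an edge of each of the two loops, and attach the two loose ends of each loop to one of the pairs of dangling edges.

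\begin{claim}\label{cl_K}
The graph $K$ has a 2-factor with exactly two odd circuits.
\end{claim}

\begin{proof}
In every 3-edge-coloring of $W$, each pair of dangling edges is monochromatic. So a Kempe chain starting at a dangling edge ends at the other edge of its pair. Hence the two pairs can take any two colors, equal or not.

Color the claw edge at $x_j$ with $j$. Fix a copy $W_0$ inserted into the first two loops. Color the edges on the two parts of the first loop between $x_1$ and $W_0$ with 2 and 3, respectively, and those on the two parts of the second loop with 1 and 3. Color all edges of the third loop with 1. Extend the coloring properly to the five copies other than $W_0$.

The two dangling edges of $W_0$ of color 3 correspond to two disjoint edges of $P$ adjacent to $uv$, and such edges lie in a common 1-factor of $P$. Give color 3 to the edges of this 1-factor in $W_0$. The rest of $W_0$ is a 5-circuit together with a path on three vertices between the dangling edges of colors 2 and 1. This path can be colored properly with 1 and 2.

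Now the edges of color 3 form a 1-factor of $K$. In the complementary 2-factor, the colors 1 and 2 alternate everywhere except on the 5-circuit and at $x_3$. So exactly two of its circuits are odd.
\end{proof}

Let $xy$ be an edge on one of these odd circuits. Let $K'$ be obtained from $K$ by replacing $xy$ with a path $xx'y'y$. Take $2k$ copies of $K'$ in cyclic order, and join $y'$ in each copy to $x'$ in the next. The resulting cubic graph $G$ is connected and bridgeless. The $2k$ opened odd circuits combine into one even circuit, so $\omega(G)\leq2k$. The next claim extends the parity argument of \cite{MMM}.

\begin{claim}\label{cl_two}
In every proper 5-edge-coloring of $G$, each copy of $K'$ contains at least two abnormal edges.
\end{claim}

\begin{proof}
Let $\alpha=\pi(x,xx')$ and $\beta=\pi(y,yy')$. Add modulo 2 the edges $\pi(s,f)$, over all vertices $s$ of $K$ in this copy and all edges $f$ at $s$. The sum $\Sigma$ is a sum of vertex stars of $P$, so it is an edge cut of $P$, possibly empty. By (\ref{eq_pi}), the normal edges of $K-xy$ contribute nothing to $\Sigma$.

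If $K-xy$ has no abnormal edge, then $\Sigma=\alpha+\beta$. As $P$ has no cut of size 2, we get $\alpha=\beta$. Then $\pi$ defines a Petersen coloring of $K$, which is impossible.

Suppose now that $K'$ has exactly one abnormal edge. It lies in $K-xy$, and $\Sigma=\alpha+\beta+\gamma+\gamma'$, where $\gamma\neq\gamma'$ are its two images under $\pi$. The edges $\gamma$ and $\gamma'$ split the same four colors into pairs in different ways, so no edge of $P$ is adjacent to both. On the other hand, $\alpha$ and $\beta$ are both adjacent to the image of $x'y'$, since the three edges of $xx'y'y$ are normal. Thus $\{\alpha,\beta\}\neq\{\gamma,\gamma'\}$, and $\Sigma$ is nonempty. It must therefore have size 4 and contain $\gamma$ and $\gamma'$. But every cut of size 4 in $P$ consists of the four edges adjacent to one edge, a contradiction.
\end{proof}

By Claim \ref{cl_two} and Theorem \ref{thm_param}, we have $4k\leq\ab(G)\leq2\omega(G)\leq4k$. Hence $\omega(G)=2k$ and $\ab(G)=4k$. \qed

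\end{document}
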